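\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Cent}{\on{Cent}}
\newcommand{\End}{\on{End}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Aff}{\on{Aff}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\az}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rra}{\rightrightarrows}
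\newcommand{\Ra}{\Rightarrow}
\newcommand{\wt}{\widetilde}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{On the leaves of non-integrable Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebroid that fails to integrate may still have the same leaves as some
Lie groupoid. We show that this weak form of Lie's Third Theorem is false in
general, even locally. We construct a Lie algebroid over $\R^9$ whose leaves
are not those of any Lie groupoid near the origin, and a Poisson structure on
$\R^{16}$ whose symplectic leaves have the same property. In particular, a Lie
algebroid need not be locally a quotient of an integrable one.
\end{abstract}
\maketitle

\section{Introduction}

A Lie algebroid $A\Ra M$ decomposes its base into leaves. When $A$ integrates
to a Lie groupoid, the leaves are the components of the orbits. Pradines
\cite{pra} announced that an integration always exists. Almeida and Molino
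\cite{am} found a counter-example, and Crainic and Fernandes \cite{cf}
identified the obstruction as the failure of the \emph{monodromy groups} to be
locally uniformly discrete.

The monodromy groups depend on the bracket of $A$, and not only on its leaves.
The example of Almeida and Molino is transitive, so its only leaf is an orbit
of the pair groupoid. This suggests a weaker form of the integration problem,
in which one is free to change the Lie algebroid and to raise its rank.
\medskip

\noindent{\bf Problem.} Given a Lie algebroid $A\Ra M$, is there a Lie groupoid
over $M$ with the same leaves? Is there one at least near each point? In
particular, are the symplectic leaves of a Poisson manifold always the leaves
of a Lie groupoid?
\medskip

There are many positive results in this direction. If the leaves have constant
dimension, one can use the holonomy groupoid. By a theorem of Debord
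\cite{deb1}, the answer is also positive if the module $\az(\Gamma(A))$ of
vector fields is projective. This covers the almost regular Poisson manifolds
of Androulidakis--Zambon \cite{az2}, whether or not they are integrable.
Androulidakis--Antonini \cite{aa} showed, for classes of transitive Lie
algebroids, that the obstruction can be removed by adding dimensions, so that
$A$ becomes a quotient of an integrable Lie algebroid. For arbitrary $A$, the
holonomy groupoid of Androulidakis--Skandalis \cite{as} is a topological
groupoid with the correct orbits, and Debord \cite{deb2} proved that it is
smooth along each leaf. Recently, Joshi--Villatoro \cite{jv} constructed a
holonomy groupoid of $A$ itself, again smooth along the leaves. Thus each leaf,
taken separately, presents no obstruction.

The problem is implicit in these works, although we have not found it printed
in this form. To our knowledge no counter-example was known, local or global.
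It is the groupoid counterpart of the question of Androulidakis--Zambon
\cite{az1} whether a singular foliation is locally induced by a Lie algebroid
(see \cite[Section 3.1]{llr} and \cite{dhkq}). It is logically independent of
that question, since here a Lie algebroid is given. Our main result is a
negative answer to all three parts.
\medskip

\noindent{\bf Theorem.} \emph{There is a Lie algebroid $A\Ra\R^9$ of rank $7$
with the following properties.}
\begin{enumerate}
\item[(a)] \emph{If $U$ is an open neighborhood of $0\in\R^9$, then no Lie
groupoid over $U$ has the same leaves as $A|_U$.}
\item[(b)] \emph{If $U$ is an open neighborhood of $0$ in the Poisson manifold
$A^*=\R^{16}$, then no Lie groupoid over $U$ has the symplectic leaves of $U$
as its leaves.}
\end{enumerate}
\medskip

The groupoids may have any dimension and may be non-Hausdorff. Only the
partitions into leaves are being compared, and not the modules of vector
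fields.

The idea of the proof comes from Meinrenken's treatment \cite{mei} of the
transitive case. There, the integration is rebuilt from parallel transport
along paths, and the one thing that can go wrong is a central clutching
invariant attached to 2-spheres. A Lie algebroid may have arbitrary clutching
invariants, but for a Lie groupoid they form a finitely generated group. We
arrange a fundamental group for which this difference matters.

Here is an outline. For each $n$ we construct a Lie algebroid $A_n$ of rank
$7$, with a leaf $L$ that has the homotopy type of a 2-complex. The group
$\pi_1(L)$ contains $n-1$ commuting triples, together with an element that
conjugates each member of a triple to a power of itself, with exponents that
vary from one triple to the next. Each triple carries a non-zero cohomology
class of degree three. This does not interfere with the construction of $A_n$,
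because $L$ has no 3-cells. Now suppose that a Lie groupoid has the same
leaves, and let $H$ be its isotropy group at a point of $L$. The class of
degree three prevents the triples from lifting to commuting elements of $H$. On
the other hand, finite generation shows that, after passing to powers, all but
$4(d^2+d)$ of the triples do lift, where $d=\dim H$. Hence
\[ \dim H\ge \tfrac12(\sqrt{n}-1).\]
Placing the $A_n$ in a sequence of balls converging to the origin gives the
theorem.

Several of the ingredients have precedents. The class of degree three is of the
type introduced by Eilenberg--MacLane \cite{em}, and carried over to Lie
algebroids by Mackenzie \cite{mac}. The closest earlier obstruction is a
related class of Laurent-Gengoux--Lavau--Strobl \cite{lls}, which can rule out
Lie algebroids of the \emph{minimal} rank for a given singular foliation. The
use of an element conjugate to its own power is the device from Grothendieck's
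proof of the monodromy theorem \cite[Appendix]{st}. A sequence of local models
of growing complexity appears in \cite{az1}, in an example of a singular
foliation that is not globally finitely generated.

Our examples are smooth, and flat at the origin. We do not know whether a real
analytic germ can have property (a).

\section{Reminders on leaves and monodromy}

General references for this section are \cite{cf,mac}.

\subsection{Leaves}
We write $G\rra P$ for a Lie groupoid with source $\sz$ and target $\tz$; the
product $g'g$ is defined if $\sz(g')=\tz(g)$. The base and the source fibers
are Hausdorff, while $G$ need not be. We write $A\Ra M$ for a Lie algebroid,
and $\az$ for its anchor.

The leaves of $A$ are connected, weakly embedded submanifolds, and their
tangent spaces are the images of the anchor. Hence two Lie algebroids with the
same leaves have the same anchor image at every point. By the \emph{leaves} of
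$G$ we mean those of its Lie algebroid. They are the connected components of
the orbits.

The multiplication of $G$ is a submersion. The components of the source fibers
through the units form an open subgroupoid $G^0$, and the source and target of
an arrow in $G^0$ lie in the same leaf. If $\cO$ is the orbit of $p$, and $H$
is the isotropy group at $p$, then $\tz\colon\sz^{-1}(p)\to\cO$ is a principal
$H$-bundle. Lifting loops to paths that start at the unit, and recording the
component of the end point, defines a homomorphism
\begin{equation}\label{eq:mu} \pi_1(\cO,p)\to \pi_0(H).\end{equation}
Loops are composed from right to left, like arrows.

\subsection{The transitive case}\label{subsec:trans}
We recall the picture from \cite{mei}. Let $A\Ra M$ be transitive, with
isotropy Lie algebra $\h$ at $m$, and let $\wt H$ be the simply connected group
integrating $\h$. The pullback of $A$ under a based map $S^2\to M$ is
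classified by a clutching invariant in $\Cent(\wt H)$. These invariants form
the monodromy group $\Lambda$, and $A$ is integrable if and only if $\Lambda$
is discrete. In that case the source-simply connected integration is assembled
from paths in $M$ and the group $\wt H/\Lambda$, and its isotropy group is an
extension
\[ 1\to \wt H/\Lambda\to H\to\pi_1(M,m)\to 1.\]

A discrete central subgroup of a connected Lie group is finitely generated,
because it is a quotient of the fundamental group of the quotient Lie group.
This finiteness already prevents some Lie algebroids from being global
quotients of integrable ones.

\begin{example}\label{ex:cheap}
Let $M=(S^1\times S^3)\#(S^2\times S^2)$, and let $\ell$ be the flat line
bundle with holonomy $2$ around the circle. Take a closed $\ell$-valued 2-form,
supported in the second summand, with periods $1$ and $0$ on its two spheres.
It defines a Lie algebroid $A=TM\oplus\ell$ with $\Lambda=\Z[\frac12]$. If
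$A'\to A$ is a surjective morphism over the identity, then the monodromy group
of $A'$ maps onto $\Lambda$. So it is not finitely generated, and $A'$ is not
integrable.
\end{example}

This example says nothing about leaves, since $A$ has the same leaf as $TM$. To
solve our problem we have to make the leaves themselves impose such a
phenomenon.

\subsection{Rescaling}\label{subsec:rescale}
Given $A\Ra M$ and $\vartheta\in C^\infty(M)$, the anchor $\vartheta\az$ and
the bracket
\[ [\xi,\xi']_\vartheta=\vartheta\,[\xi,\xi']
+(\az(\xi)\vartheta)\,\xi'-(\az(\xi')\vartheta)\,\xi\]
define a new Lie algebroid structure on the same bundle. Indeed, on
$\{\vartheta\ne0\}$ multiplication by $\vartheta$ identifies it with the old
one, on the interior of $\{\vartheta=0\}$ it is zero, and the union of these
two open sets is dense. The anchor images are unchanged on
$\{\vartheta\neq0\}$.

\section{Construction of the Lie algebroids $A_n$}

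Fix an integer $n\ge2$.

\subsection{The transverse model}
Let $v=(x,y,w)$ be coordinates on $\R^3$. For $0\le i\le n$ put
\[ p_i=\prod_{j=1}^i(x-jw),\qquad q_i=\prod_{j=1}^i(y-jw),\]
and let
\[ f_1=p_n,\qquad f_2=q_n,\qquad b_i=\frac{f_1f_2}{p_i\,q_i}.\]
The polynomials $p_i,q_i,b_i$ are homogeneous of degrees $i,\,i,\,2n-2i$. The
set $Z=\{f_1=f_2=0\}\subset\R^3$ is a union of $n^2$ lines through the origin.
For a pair of functions $e=(e^1,e^2)$ we write
\[ \varphi(e)=f_1e^1+f_2e^2,\]
and we put $k=(f_2,-f_1)$, so that $\varphi(k)=0$.

\begin{lemma}\label{lem:division}
Let $v$ be a germ of a submersion from a manifold to $\R^3$, at a point where
$v=0$, and regard $f_1,f_2$ as functions on this manifold.
\begin{enumerate}
\item[(a)] A smooth germ $u$ that vanishes on $v^{-1}(Z)$ has the form
$\varphi(e)$, with $e$ smooth.
\item[(b)] If $e$ is smooth and $\varphi(e)=0$, then $e=\eta\,k$ for a smooth
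germ $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $x,y,w$ to local coordinates. Applying Hadamard's lemma along $x=w$,
$x=2w,\dots,x=nw$ in turn, we get $u=\sum_{j<n}p_ju_j+f_1u'$, where the $u_j$
do not depend on $x$. The same procedure in the variable $y$ gives
\[ u\equiv\sum_{j,l<n}p_j\,q_l\,u_{jl}\mod (f_1,f_2),\]
where the $u_{jl}$ depend on neither $x$ nor $y$. Fix the remaining
coordinates, with $w\ne0$ small. The right hand side is then a polynomial of
degree less than $n$ in each of $x,y$, and it vanishes on an $n\times n$ grid.
So $u_{jl}=0$ for $w\neq0$, and hence everywhere. This proves (a).

In (b), the function $e^1$ vanishes where $f_2=0$ and $f_1\neq0$. By continuity
it vanishes wherever $f_2=0$. The argument above, in the variable $y$ alone,
gives $e^1=\eta f_2$. It follows that $e^2=-\eta f_1$.
\end{proof}

Let $\Aff$ be the group of diffeomorphisms of $\R^4=\R^3\times\R$ of the form
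\begin{equation}\label{eq:aff}
(v,z)\mapsto\big(2^{-j}v,\ \exp(p(v))\,z+u(v)\big),
\end{equation}
where $j\in\Z$, and $p,u\in C^\infty(\R^3)$ vanish at the origin. Dropping $u$
is a homomorphism, which we call the \emph{linear part}. The translations
$(v,z)\mapsto(v,z+u(v))$ with $u$ in the ideal $(f_1,f_2)$ form a normal
subgroup $\cJ$.

Let $Q$ be the quotient set of $\R^4$ in which each line $\{v\}\times\R$ with
$v\notin Z$ is collapsed to a point. It is the set of leaves of the vector
fields $f_1\partial_z,\ f_2\partial_z$. The group $\Aff/\cJ$ acts on $Q$. We
write $[v,z]$ for the class of $(v,z)$.

\subsection{The fundamental group}
Let $\Gamma$ be the group with generators $R$ and $X_i,Y_i,T_i$ for
$1\le i\le n-1$, and relations
\begin{equation}\label{eq:relations}
\begin{gathered}
RX_iR^{-1}=X_i^{2^i},\qquad RY_iR^{-1}=Y_i^{2^i},\qquad
RT_iR^{-1}=T_i^{2^{2n-2i}},\\
[X_i,Y_i]=[X_i,T_i]=[Y_i,T_i]=1.
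\end{gathered}
\end{equation}

\begin{lemma}
There is a homomorphism $\Gamma\to\Aff/\cJ$ given by
\begin{align*}
R(v,z)&=(v/2,\,z), & X_i(v,z)&=(v,\,\exp(p_i)\,z),\\
T_i(v,z)&=(v,\,z+b_i), & Y_i(v,z)&=(v,\,\exp(q_i)\,z).
\end{align*}
\end{lemma}

\begin{proof}
The relations involving $R$ hold in $\Aff$, by homogeneity, and so does
$[X_i,Y_i]=1$. The commutator $[X_i,T_i]$ is the translation by
$(\exp(p_i)-1)b_i$. This is a smooth multiple of $p_ib_i=f_1\cdot(f_2/q_i)$, so
the commutator lies in $\cJ$. The same applies to $[Y_i,T_i]$, using
$q_ib_i=f_2\cdot(f_1/p_i)$.
\end{proof}

Choose a finite, connected simplicial complex $K$ of dimension two, with a base
vertex $o$, such that $\pi_1(K,o)=\Gamma$. Embed $K$ piecewise linearly in
$\R^5$, and let $L$ be an open neighborhood that deformation retracts onto $K$.
For a vertex $a$, let $U_a\subset L$ be the pre-image of the open star of $a$
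under the retraction. These sets cover $L$, and \emph{no point lies in four of
them}.

The homomorphism $\Gamma\to\Aff/\cJ$ is the holonomy of a flat bundle. Thus
there are constant transition elements $\tau_{ab}\in\Aff/\cJ$, defined for
$U_a\cap U_b\ne\emptyset$ and satisfying $\tau_{ab}\tau_{bc}=\tau_{ac}$ on
triple intersections, with the following property. If a loop at $o$ passes
successively through $U_{a_0},\dots,U_{a_m}$, where $a_0=a_m=o$, then
\begin{equation}\label{eq:holonomy}
\tau_{a_ma_{m-1}}\cdots\tau_{a_1a_0}
\end{equation}
is the image of its homotopy class.

\subsection{Clutching}
The $\tau_{ab}$ do not act on $\R^4$, since they are only defined modulo $\cJ$.
The next result absorbs the discrepancy into the curvature of a Lie algebroid.

\begin{proposition}\label{prop:An}
There is a Lie algebroid $A_n\Ra M_n\cong L\times\R^4$, trivial of rank $7$ as
a vector bundle, and there are submersions
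$\psi_a=(v_a,z_a)\colon U_a\times\R^4\to\R^4$, such that:
\begin{enumerate}
\item[(i)] $L\times\{0\}$ is a leaf of $A_n$, and each $\psi_a$ vanishes on it.
\item[(ii)] $\dd v_a$ vanishes on the image of the anchor. So does $\dd z_a$,
at all points where $v_a\in Z$.
\item[(iii)] On overlaps, $[\psi_a]=\tau_{ab}\,[\psi_b]$ as maps to $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Glue the sets $U_a\times\R^4$ by the linear parts of the $\tau_{ab}$. This
gives a manifold $M_n$, which is the total space of a line bundle over a
manifold $N$ glued from the sets $U_a\times\R^3$. Let $v_a$ and $\wt z_a$ be
the coordinates in these charts. The sets $\{v_a=\text{const}\}$ define an
integrable distribution $\cH\subset TN$, isomorphic to the pullback of $TL$.
The line bundle has a flat connection along $\cH$, whose parallel sections are
those that depend only on $v$ in each chart.

Let $E\to N$ be the bundle of rank two on which the linear part of
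\eqref{eq:aff} acts as multiplication by $2^{jn}\exp(p)$. It has a flat
connection along $\cH$ as well; we denote both connections by $\nabla$. Since
$f_1,f_2$ are homogeneous of degree $n$, the formula for $\varphi$ defines a
parallel bundle map $\varphi\colon E\to M_n$. The bundles $N\to L$,
$M_n\to N$ and $E\to N$ are sums of oriented line bundles, so they are trivial.
In particular, $M_n\cong L\times\R^4$ as a bundle over $L$, with the zero
section going to $L\times\{0\}$.

Represent $\tau_{ab}$ by its linear part, followed by a translation $h_{ab}$.
Using the chart $a$, regard $h_{ab}$ as a parallel section of the line bundle
over $U_a\cap U_b$. It vanishes at $v=0$. The cocycle condition modulo $\cJ$
says that on triple intersections
\begin{equation}\label{eq:cech}
h_{bc}-h_{ac}+h_{ab}=\varphi(e_{abc})
\end{equation}
for parallel sections $e_{abc}$ of $E$. Choose a partition of unity $\chi_a$ on
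$L$, with $\on{supp}\chi_a\subset U_a$, and define forms along $\cH$ by
\[ \alpha=-\sum_{a,b}\chi_a\,\dd\chi_b\ h_{ab},\qquad
\omega=-\sum_{a,b,c}\chi_a\,\dd\chi_b\wedge\dd\chi_c\ e_{abc}.\]
From \eqref{eq:cech} and $\sum\chi_a=1$ we obtain
\[ \dd^\nabla\alpha=\varphi(\omega).\]
Near any point at most three of the $\chi_a$ are non-zero, and their
differentials add up to zero. So all products
$\dd\chi_a\wedge\dd\chi_b\wedge\dd\chi_c$ vanish, and
\[ \dd^\nabla\omega=0.\]
This is the place where $\dim K=2$ is needed.

Since $\nabla$ is flat and $\omega$ is closed, the bracket
\[ [\xi+e,\ \xi'+e']=[\xi,\xi']+\nabla_\xi e'-\nabla_{\xi'}e+\omega(\xi,\xi')\]
makes $\cH\oplus E$ into a Lie algebroid over $N$. Write $\xi^{\rm hor}$ for
the horizontal lift of $\xi\in\Gamma(\cH)$ to $M_n$. For a section $u$ of the
line bundle, write $u^{\rm vert}$ for the fiberwise constant vertical vector
field. Then $[\xi^{\rm hor},u^{\rm vert}]=(\nabla_\xi u)^{\rm vert}$. Since
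$\dd^\nabla\alpha=\varphi(\omega)$ and $\varphi$ is parallel, the map
\begin{equation}\label{eq:action}
\xi+e\mapsto\xi^{\rm hor}+\big(\alpha(\xi)+\varphi(e)\big)^{\rm vert}
\end{equation}
preserves brackets. It is thus an action of $\cH\oplus E$ on $M_n$. Let $A_n$
be the action Lie algebroid, that is, the pullback of $\cH\oplus E$ to $M_n$
with anchor \eqref{eq:action}. It is a trivial bundle of rank $5+2$.

Finally, put $u_a=\sum_b\chi_bh_{ab}$, and let $z_a=\wt z_a+u_a$, where $u_a$
is expressed in the chart $a$. At $v=0$, all of $\alpha$, $\varphi$ and $u_a$
vanish, which gives (i). Over $Z$ we have $\varphi=0$, so $h$ is a cocycle by
\eqref{eq:cech}. It follows that
\[ \alpha=-\dd^\nabla u_a,\qquad u_a-u_b=h_{ab}\qquad\text{over }Z.\]
The first identity gives the claim about $z_a$ in (ii), and the second gives
(iii). The claim about $v_a$ is clear from \eqref{eq:action}.
\end{proof}

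\section{Groupoids with the same leaves}

\subsection{The dimension bound}
We identify $K$ with a subset of the leaf $L\times\{0\}$. In order to cover
Poisson structures at the same time, we allow the groupoid to live on a larger
manifold.

\begin{theorem}\label{th:bound}
Let $\pi\colon P\to M_n$ be a submersion, not necessarily surjective, and let
$G\rra P$ be a Lie groupoid. Suppose that
\begin{enumerate}
\item[(1)] $T\pi$ takes the tangent spaces of the orbits of $G$ into the image
of the anchor of $A_n$,
\item[(2)] there is a continuous map $\iota\colon K\to\cO$ into an orbit of
$G$, with its manifold topology, such that $\pi\circ\iota$ is the inclusion of
$K$.
\end{enumerate}
Then the isotropy groups of $G$ along $\cO$ have dimension at least
$\frac12(\sqrt n-1)$.
\end{theorem}

The proof takes up the rest of this section. Let $H$ be the isotropy group at
$\iota(o)$. Composing $\iota_*$ with \eqref{eq:mu} gives a homomorphism
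\[ \mu\colon\Gamma\to\pi_0(H).\]
We view $\mu(\gamma)$ as a subset of $H$. Put $P_a=\pi^{-1}(U_a\times\R^4)$,
and write $\psi_a$ also for the pullback of $\psi_a$ to $P_a$. Near $\iota(o)$
we abbreviate $\psi_o$ to $\psi=(v,z)$. This is a submersion, and it vanishes
at $\iota(o)$.

\subsection{Holonomies}
The leaves determine how the arrows near $H$ move the transversal.

\begin{lemma}\label{lem:holonomy}
Let $\gamma\in\Gamma$ and $h\in\mu(\gamma)$. Then
\[ [\psi(\tz(g))]=\gamma\cdot[\psi(\sz(g))]\]
for all arrows $g$ in a neighborhood of $h$ in $G$.
\end{lemma}

\begin{proof}
Let $G_a=(G|_{P_a})^0$, which is an open subset of $G$. By assumption (1) and
Proposition \ref{prop:An}(ii), the function $v_a$ is constant on each leaf of
$G|_{P_a}$. If its value lies in $Z$, then $z_a$ is constant on that leaf too.
Therefore
\begin{equation}\label{eq:constant}
[\psi_a(\tz(g))]=[\psi_a(\sz(g))]\qquad\text{for } g\in G_a.
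\end{equation}

By the definition of $\mu$, there is a path $g(t)$ in $\sz^{-1}(\iota(o))$ from
the unit to $h$, covering the image under $\iota$ of a loop in $K$ that
represents $\gamma$. (Any point of the component $\mu(\gamma)$ can be reached,
by appending a path in $H$.) Choose $0=t_0\le\dots\le t_m=1$ so that the loop
maps $[t_{j-1},t_j]$ into some $U_{a_j}$, with $a_1=a_m=o$. Then
$h=g_m\cdots g_1$, where
\[ g_j=g(t_j)\,g(t_{j-1})^{-1}\in G_{a_j}.\]
Since multiplication is an open map, every arrow close to $h$ is again a
product of arrows in $G_{a_m},\dots,G_{a_1}$. Apply \eqref{eq:constant} to each
factor, and Proposition \ref{prop:An}(iii) between consecutive factors. The
transition elements multiply to the image of $\gamma$, by \eqref{eq:holonomy}.
\end{proof}

\subsection{The obstruction}
The elements $X_i,Y_i,T_i$ commute in $\Gamma$. They cannot be made to commute
in $H$, even after passing to powers.

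\begin{proposition}\label{prop:obstruction}
Let $1\le i\le n-1$ and $m\geq1$. There are no pairwise commuting elements
\[ x_1\in\mu(X_i^m),\qquad x_2\in\mu(Y_i^m),\qquad x_3\in\mu(T_i^m).\]
\end{proposition}

\begin{proof}
Suppose that such elements exist. We drop the index $i$ from $p_i,q_i,b_i$. For
$\nu=(\nu_1,\nu_2,\nu_3)\in(m\Z)^3$, put
\[ h_\nu=x_1^{\nu_1/m}x_2^{\nu_2/m}x_3^{\nu_3/m},\qquad
u_\nu=\nu_1p+\nu_2q,\qquad\lambda_\nu=\exp(u_\nu).\]
Then $h_{\nu'}h_\nu=h_{\nu'+\nu}$. By Lemma \ref{lem:holonomy}, arrows $g$ near
$h_\nu$ satisfy $v(\tz(g))=v(\sz(g))$. So $v$ is well defined on these arrows,
and on composable pairs and triples of them, and in each case it is a
submersion. Lemma \ref{lem:holonomy} also shows that
$z\circ\tz-\lambda_\nu\,z\circ\sz-\nu_3b$ vanishes where $v\in Z$. By Lemma
\ref{lem:division}(a), we can choose for each $\nu$ a germ $e_\nu$ of an
$\R^2$-valued function on $G$ at $h_\nu$, with
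\begin{equation}\label{eq:e}
z(\tz(g))=\lambda_\nu\,z(\sz(g))+\nu_3\,b+\varphi(e_\nu(g)).
\end{equation}

We use the usual coboundary operator, twisted by $\lambda$. On composable
arrows $g'',g',g$ near $h_{\nu''},h_{\nu'},h_\nu$, it is given in degrees one
and two by
\begin{align*}
(\delta e)_{\nu',\nu}&=\lambda_{\nu'}\,e_\nu(g)-e_{\nu'+\nu}(g'g)+e_{\nu'}(g'),\\
(\delta\eta)_{\nu'',\nu',\nu}&=\lambda_{\nu''}\,\eta_{\nu',\nu}(g',g)
-\eta_{\nu''+\nu',\nu}(g''g',g)\\
&\qquad+\eta_{\nu'',\nu'+\nu}(g'',g'g)-\eta_{\nu'',\nu'}(g'',g').
\end{align*}
It satisfies $\delta\circ\delta=0$, and it is linear over functions of $v$.
Computing $z(\tz(g'g))$ from \eqref{eq:e} in two ways, we find
\[ \varphi\big((\delta e)_{\nu',\nu}\big)=-\nu_3\,(\lambda_{\nu'}-1)\,b.\]
Write $\lambda_\nu-1=\theta_\nu u_\nu$, where
$\theta_\nu=1+\frac12u_\nu+\frac16u_\nu^2+\cdots$, and define functions of $v$
by
\[ c_{\nu',\nu}=\nu_3\,\theta_{\nu'}\,
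\Big(\nu_1'\,\frac{f_2}{q},\ \nu_2'\,\frac{f_1}{p}\Big).\]
Since $b=f_1f_2/(pq)$, we have
$\varphi(c_{\nu',\nu})=\nu_3(\lambda_{\nu'}-1)b$. Thus
$\varphi(\delta e+c)=0$. Lemma \ref{lem:division}(b) provides germs
$\eta_{\nu',\nu}$ at $(h_{\nu'},h_\nu)$ with $\delta e+c=\eta\,k$. Applying
$\delta$ gives
\begin{equation}\label{eq:dc} \delta c=(\delta\eta)\,k.\end{equation}

Since $c_{\nu',\nu}$ is additive in $\nu$, the first component of
$(\delta c)_{\nu'',\nu',\nu}$ is
\[ \nu_3\,\frac{f_2}{q}\,\Big(\lambda_{\nu''}\theta_{\nu'}\,\nu_1'
-\theta_{\nu''+\nu'}\,(\nu_1''+\nu_1')+\theta_{\nu''}\,\nu_1''\Big).\]
We expand the bracket in powers of the functions $u$, which are homogeneous of
degree $i$. The constant terms cancel, and the linear terms add up to
\[ \tfrac12\big(\nu_1'\,u_{\nu''}-\nu_1''\,u_{\nu'}\big)
=\tfrac12\big(\nu_1'\nu_2''-\nu_1''\nu_2'\big)\,q.\]
The first component of $k$ is $f_2$. Hence \eqref{eq:dc} yields
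\[ q\cdot(\delta\eta)_{\nu'',\nu',\nu}
=\tfrac12\,\nu_3\big(\nu_1'\nu_2''-\nu_1''\nu_2'\big)\,q+O(|v|^{2i}).\]
Divide by $q$, and approach the point $(h_{\nu''},h_{\nu'},h_\nu)$ along a
curve on which $v=tv_0$, with $q(v_0)\ne0$. At that point $\lambda=1$. So the
numbers $\eta^0(\nu',\nu)=\eta_{\nu',\nu}(h_{\nu'},h_\nu)$ satisfy
\begin{multline*}
\eta^0(\nu',\nu)-\eta^0(\nu''+\nu',\nu)+\eta^0(\nu'',\nu'+\nu)-\eta^0(\nu'',\nu')\\
=\tfrac12\,\nu_3\big(\nu_1'\nu_2''-\nu_1''\nu_2'\big).
\end{multline*}
Let $(\nu'',\nu',\nu)$ run through the six orderings of $(m,0,0)$, $(0,m,0)$,
$(0,0,m)$, and form the alternating sum. On the left, the two middle terms give
zero by symmetry, and the two outer terms cancel each other. On the right we
get $-m^3$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:bound}}
Let $d=\dim H$, and choose $r\in\mu(R)$. Let $\Sigma$ be the set of eigenvalues
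of $\Ad_r$ on the Lie algebra $\h$ of $H$, together with the eigenvalues of
conjugation by $\Ad_r$ on $\End(\h)$. It has at most $d+d^2$ elements.

For a given $i$, the exponents in \eqref{eq:relations} and their pairwise
products are the numbers
\[ 2^{i},\qquad 2^{2n-2i},\qquad 2^{2i},\qquad 2^{2n-i}.\]
Suppose that none of them lies in $\Sigma$. Then Proposition \ref{prop:lift} in
the appendix, applied to $\mu(X_i),\mu(Y_i),\mu(T_i)$, produces commuting
elements of the kind excluded by Proposition \ref{prop:obstruction}. So for
every $i\in\{1,\dots,n-1\}$, one of the four numbers lies in $\Sigma$. Each of
them is an injective function of $i$. It follows that $n-1\le4(d+d^2)$, that
is, $n\le(2d+1)^2$. \qed

\section{Local examples and Poisson structures}

We now combine the $A_n$ into a single Lie algebroid. For $n\ge2$, let
$D_n\subset\R^9$ be the open ball of radius $2^{-n-2}$ around
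$(2^{-n},0,\dots,0)$. These balls have disjoint closures, and they converge to
the origin. Let $K_n\subset L_n$ denote the spaces $K\subset L$ used for $A_n$.
The manifold $M_n\cong L_n\times\R^4$ is an open subset of $\R^9$, so we can
identify it with an open subset of $D_n$. Fix a trivialization
$A_n=M_n\times\R^7$.

Choose $\vartheta_n\in C^\infty(M_n)$ with compact support and positive on
$K_n$, and put $W_n=\{\vartheta_n\ne0\}$. Rescale $A_n$ by $\vartheta_n$ as in
Section \ref{subsec:rescale}. The coefficients of the new anchor and bracket
have compact support, so they extend by zero to $\R^9$. They depend linearly on
$\vartheta_n$. After multiplying $\vartheta_n$ by a small positive constant, we
may assume that their $C^n$-norms are at most $2^{-n}$.

The sums over $n$ of these coefficients are smooth functions on $\R^9$. They
satisfy the Lie algebroid identities away from the origin, since there the
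supports are disjoint and locally finite. By continuity, the identities hold at
the origin as well. We obtain a Lie algebroid
\[ A=\R^9\times\R^7\Ra\R^9,\]
whose anchor has the same image as that of $A_n$ at every point of $W_n$.

\begin{proof}[Proof of the Theorem]
Suppose that $G\rra U$ is a Lie groupoid contradicting (a) or (b). After
restricting it, we may assume that $U$ is a ball around the origin. The
dimensions of the isotropy groups are then bounded by the rank $\rho$ of the
Lie algebroid of $G$. Let $L'_n$ be the component of $L_n\cap W_n$ that
contains $K_n$. It is a leaf of $A|_{W_n}$.

(a) For large $n$ we have $D_n\subset U$. Let $P=W_n$, and let $\pi$ be its
inclusion into $M_n$. The groupoid $G|_P$ has the same leaves as $A_n|_P$, and
$L_n'$ is one of them. So $G|_P$ satisfies both assumptions of Theorem
\ref{th:bound}. Thus $\rho\ge\frac12(\sqrt n-1)$ for all large $n$, which is
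absurd.

(b) Recall that $A^*$ carries a fiberwise linear Poisson structure. The
Hamiltonian vector field of the linear function defined by $\xi\in\Gamma(A)$ is
tangent to the zero section, and it projects to $\az(\xi)$, up to a sign
convention. The Hamiltonian vector fields of functions on the base are
vertical. Together, these vector fields span the tangent spaces of the
symplectic leaves.

For large $n$ we have $D_n\times\{0\}\subset U$. Let
$P=U\cap(W_n\times\R^7)$, and let $\pi$ be the projection to $W_n\subset M_n$.
By the preceding paragraph, $G|_P$ satisfies assumption (1) of Theorem
\ref{th:bound}, and the zero section maps $L_n'$ smoothly into a single
symplectic leaf of $P$. This gives assumption (2), and we reach the same
contradiction.
\end{proof}

\begin{corollary}
Let $A\Ra\R^9$ be as above.
\begin{enumerate}
\item[(a)] The singular foliation $\az(\Gamma(A))$ is not induced by an
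integrable Lie algebroid on any neighborhood of the origin. In particular,
there is no such neighborhood $U$ for which $A|_U$ is the image of an
integrable Lie algebroid under a surjective morphism over the identity.
\item[(b)] No integrable Poisson or Dirac structure on a neighborhood of
$0\in\R^{16}$ has the same leaves as the Poisson structure of $A^*$.
\item[(c)] Every non-empty manifold of dimension at least $9$ carries a Lie
algebroid of rank $7$ whose leaves are not those of any Lie groupoid, even near
some prescribed point.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b), an integration would be a Lie groupoid of the kind excluded by
the Theorem. For (c), regard $A$ as a Lie algebroid over $\R^9\times\R^l$, with
the additional coordinates as parameters. Rescale it by a compactly supported
function equal to $1$ near the origin, and transfer it to the manifold by a
chart centered at the given point, extending by zero. The proof of part (a) of
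the Theorem applies, with $P$ the product of $W_n$ and a small ball in $\R^l$,
and with $\pi$ the projection.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The proof uses only that the leaves of $G$ are \emph{contained} in the
given leaves, and that they are large enough to contain the complexes $K_n$.
Hence it does not help to multiply the generating vector fields by flat
functions, or to subdivide the other leaves.
\item The argument must fail for Lie algebroids, since $A_n$ itself has
isotropy Lie algebras of dimension $2$ along $L$. The step that needs a Lie
group is Proposition \ref{prop:lift}. In the notation of Section
\ref{subsec:trans}, the commutators considered there lie in
$\Cent(\wt H)/\Lambda$, and they are shown to have finite order by using that
$\Lambda$ is finitely generated. For $\Lambda=\Z[\frac12]$, as in Example
\ref{ex:cheap}, the number $2$ occurs as an eigenvalue of an automorphism of
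$\Lambda$. For a finitely generated group this cannot happen.
\end{enumerate}
\end{remarks}

\begin{appendix}
\section{Commuting elements of Lie groups}

We start with an observation on abelian groups, written additively.

\begin{lemma}\label{lem:abelian}
Let
\[ 0\to\Lambda\to W\to D\to\Delta\to0\]
be an exact sequence of abelian groups, where $W$ is a finite-dimensional real
vector space, and $\Lambda,\Delta$ are finitely generated. Let $r$ be an
automorphism of the sequence that is linear on $W$, and let $m\ge2$ be an
integer that is not an eigenvalue of $r$ on $W$. Then every $u\in D$ with
$ru=mu$ has finite order.
\end{lemma}

\begin{proof}
On a finitely generated abelian group modulo torsion, $r$ acts by an integer
matrix of determinant $\pm1$. The only possible integer eigenvalues of such a
matrix are $\pm1$. So $r-m$ has finite kernel and finite cokernel on $\Lambda$
and on $\Delta$.

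The image of $u$ in $\Delta$ therefore has finite order. Replacing $u$ by a
multiple, we may assume that it is the image of some $w\in W$. Then
$(r-m)w\in\Lambda$, so $j(r-m)w=(r-m)\lambda$ for some $j\ge1$ and
$\lambda\in\Lambda$. Since $r-m$ is injective on $W$, we get $jw=\lambda$, and
hence $ju=0$.
\end{proof}

Let $H$ be a Lie group, with identity component $H^0$ and Lie algebra $\h$. For
$r\in H$, let $\Sigma$ consist of the eigenvalues of $\Ad_r$ on $\h$, and those
of conjugation by $\Ad_r$ on $\End(\h)$.

\begin{proposition}\label{prop:lift}
Let $\xi_1,\xi_2,\xi_3\in\pi_0(H)$ be commuting elements such that
\[ r\,\xi_j\,r^{-1}=\xi_j^{m_j}\]
for integers $m_j\ge2$. Suppose that $\Sigma$ contains none of the numbers
$m_j$, and none of the products $m_jm_l$ with $j\ne l$. Then, for some
$m\geq1$, the components $\xi_1^m,\xi_2^m,\xi_3^m$ contain pairwise commuting
elements.
\end{proposition}

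\begin{proof}
{\bf Centralizing $H^0$.} We first show that some positive power of $\xi_j$
contains an element that centralizes $H^0$. Pick $x\in\xi_j$. It is enough to
show that a positive power of $\Ad_x$ lies in $I=\Ad(H^0)$.

Let $B_\C$ be the Zariski closure of $I$ in $\GL(\h_\C)$, and let $N_\C$ be its
normalizer, which contains $\Ad(H)$. The quotient $N_\C/B_\C$ is a linear
algebraic group, and its Lie algebra is a subquotient of $\End(\h_\C)$. The
image $\bar x$ of $\Ad_x$ in this group is conjugate to $\bar x^{m_j}$. So its
eigenvalues, in a faithful representation, are permuted by the $m_j$-th power
map. They are thus roots of unity, and some power $\bar x^{l}$ with $l\geq 1$
is unipotent. Conjugation by $r$ multiplies $\log(\bar x^l)$ by $m_j$. Since
$m_j\notin\Sigma$, this logarithm is zero, and $\Ad_x^l\in B_\C$.

The real algebraic group $B_\C\cap\GL(\h)$ has finitely many components. Hence
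a further power of $\Ad_x$ lies in its identity component $B$. The Lie algebra
$\mathfrak b$ of $B$ is the algebraic hull of $\ad\h$. By Chevalley's theorem,
a linear Lie algebra and its algebraic hull have the same derived algebra
\cite[Corollary 7.9]{bor}. So $[\mathfrak b,\mathfrak b]\subset\ad\h$, and
$W=\mathfrak b/\ad\h$ is an abelian Lie algebra. The projection
$\mathfrak b\to W$ integrates to a surjection from the universal cover of $B$
onto $W$. Its kernel is connected, and has image $I$ in $B$. Consequently
\[ B/I\cong W/\Lambda,\]
where $\Lambda$ is the image of $\pi_1(B)$, and so is finitely generated. (It
need not be discrete.) The element $r$ acts on all these groups, and its
eigenvalues on $W$ lie in $\Sigma$. It raises the class of our power of $\Ad_x$
in $B/I$ to the $m_j$-th power. By Lemma \ref{lem:abelian} this class has
finite order, which proves the claim.
\medskip

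{\bf Removing the commutators.} Let $C$ be the centralizer of $H^0$ in $H$. It
is a normal subgroup, and $D=C\cap H^0=\Cent(H^0)$ is central in $C$. By the
first step, there are $l\geq 1$ and elements $y_j\in C\cap\xi_j^l$ for
$j=1,2,3$. Since the $\xi_j$ commute, the commutators of the $y_j$ lie in $D$.
Hence the commutator is bimultiplicative on the group generated by $D$ and the
$y_j$. Furthermore $ry_jr^{-1}\in y_j^{m_j}D$, so that
\[ r\,[y_j,y_{j'}]\,r^{-1}=[y_j,y_{j'}]^{m_jm_{j'}}.\]

The identity component $D^0$ is the quotient of the center of $\h$ by a
discrete subgroup. The group $D/D^0$ is a discrete central subgroup of the
connected Lie group $H^0/D^0$, so it is finitely generated. Lemma
\ref{lem:abelian} therefore applies to $D$, and shows that the three
commutators have finite order. If $l'$ is a common multiple of their orders,
then the elements $y_j^{l'}$ commute, and we may take $m=ll'$.
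\end{proof}
\end{appendix}

\end{document}
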